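\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremL}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Critical metrics of the volume and of the boundary area]{Critical metrics of the volume and of the area of the boundary: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact manifold with boundary, Cruz and Santos characterized by a V-static-type equation the critical points of the volume and of the boundary area among metrics with prescribed scalar and mean curvature. We give a short proof of their theorem. Once the constraint set is known to be a manifold, the divergence theorem suffices: it expresses the derivative of either functional through two trace-free tensors, which do not detect conformal variations. The argument treats both functionals together, in every dimension $n\geq 2$, and weakens the positivity assumption on the spectrum to nondegeneracy.
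\end{abstract}

\maketitle

\section{Introduction}

Einstein metrics arise when one fixes the volume and varies the total scalar curvature. One may also exchange the two roles, fixing the scalar curvature and varying the volume. On manifolds with a prescribed boundary metric this was done by P.~Miao and L.-F.~Tam \cite{MT}, and their work led to the V-static metrics of J.~Corvino, M.~Eichmair and P.~Miao \cite{CEM}. T.~Cruz and A.~Silva Santos \cite{CS} treated the problem in which the mean curvature of the boundary is prescribed instead. The purpose of this note is to simplify the proof of their variational characterization, Theorem~1 of \cite{CS}. The second part of their paper, on the Kazdan-Warner-Kobayashi problem, is a separate topic that we do not discuss.

Let $M$ be a smooth compact connected manifold of dimension $n\geq2$ with nonempty boundary $\Sigma$. For a metric $g$ on $M$, we write $R_g$ for the scalar curvature, $\gamma$ for the metric induced on $\Sigma$, $\nu$ for the outward unit normal, $\Pi_g=\nabla\nu$ for the second fundamental form and $H_g=\tr_\gamma\Pi_g$ for the mean curvature. The Laplacian is $\Delta_g=\tr_g\Hess_g$. Given $\kappa,\tau\in\mathbb R$, the \emph{V-static-type equation} of \cite{CS} is
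\begin{equation}\label{static}
\left\{\begin{array}{rcll}
-(\Delta_gV)g+\Hess_gV-V\Ric_g&=&\kappa g&\text{in }M,\\[2mm]
\dfrac{\partial V}{\partial\nu}\gamma-V\Pi_g&=&\tau\gamma&\text{on }\Sigma.
\end{array}\right.
\end{equation}
As in \cite[Section 3]{CS}, fix an integer $k>\frac n2+2$ and let $\mathcal M^{k,2}$ be the set of metrics of class $W^{k,2}$. For constants $a$ and $b$, put
\[
\mathcal M_{a,b}=\{g\in\mathcal M^{k,2};\ R_g=a\ \text{ and }\ H_g=b\}.
\]
We keep the sign conventions of \cite{CEM,CS} for eigenvalues. Thus $\sigma$ is a Steklov eigenvalue of $\partial/\partial\nu-c/(n-1)$ if some harmonic function $u\not\equiv0$ satisfies $\partial u/\partial\nu-cu/(n-1)=\sigma u$ on $\Sigma$, and $\lambda$ is a Neumann eigenvalue of $(n-1)\Delta_g+c$ if some $u\not\equiv0$ with $\partial u/\partial\nu=0$ satisfies $(n-1)\Delta_gu+cu=-\lambda u$.

\begin{theoremL}[Cruz and Santos]\label{main}
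Let $c\in\mathbb R$.
\begin{enumerate}[(a)]
\item Let $g\in\mathcal M_{0,c}$ and assume that the first Steklov eigenvalue of $\partial/\partial\nu-c/(n-1)$ is positive. Then $g$ is a critical point of $\Area(\Sigma,\cdot)$ on $\mathcal M_{0,c}$ if and only if \eqref{static} with $(\kappa,\tau)=(0,1)$ has a solution $V\in C^\infty(M)$.
\item Let $g\in\mathcal M_{c,0}$ and assume that the first Neumann eigenvalue of $(n-1)\Delta_g+c$ is positive. Then $g$ is a critical point of $\Vol(M,\cdot)$ on $\mathcal M_{c,0}$ if and only if \eqref{static} with $(\kappa,\tau)=(1,0)$ has a solution $V\in C^\infty(M)$.
\end{enumerate}
\end{theoremL}

Both items follow from a single statement. We call $g$ \emph{nondegenerate} if the operator
\begin{equation}\label{L}
L_gu=\Big(-(n-1)\Delta_gu-R_gu,\ \ (n-1)\frac{\partial u}{\partial\nu}-H_gu|_\Sigma\Big)
\end{equation}
is injective on $W^{k,2}(M)$. In the two settings of Theorem \ref{main}, this only asks that zero not be an eigenvalue.

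\begin{theoremL}\label{general}
Let $\kappa,\tau\in\mathbb R$ and let $g\in\mathcal M_{n\kappa,(n-1)\tau}$ be nondegenerate. The following are equivalent.
\begin{enumerate}[(i)]
\item The metric $g$ is a critical point on $\mathcal M_{n\kappa,(n-1)\tau}$ of the functional
\[
J=\kappa\Vol(M,\cdot)+\tau\Area(\Sigma,\cdot).
\]
\item $\Ric_g=\kappa g$ in $M$ and $\Pi_g=\tau\gamma$ on $\Sigma$.
\item Equation \eqref{static} has a solution $V\in C^\infty(M)$.
\end{enumerate}
When they hold, the only solution is $V\equiv-1$.
\end{theoremL}

Let us compare the two proofs. The one in \cite[Section 4]{CS} follows the scheme of \cite{MT}, as does \cite[Theorem 2.3]{CEM}. It builds a positive barrier from a mixed boundary value problem, solves a family of Yamabe-type equations by sub- and supersolutions, and shows that the solutions are unique and, by Schauder estimates, differentiable in the parameter. It then solves a further boundary value problem for $V$ and concludes with a Green formula weighted by $V$. These steps are needed once for each functional.

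We use none of them. Our only analytic tools are the Fredholm alternative and the implicit function theorem, each applied once, and these are already needed in \cite[Section 3]{CS} to make the constraint set a manifold. The saving comes from passing through condition (ii), in which $V$ does not appear. The derivative of $J$ is a pairing with two trace-free tensors, so the conformal correction that restores the constraint drops out and is never computed. For the same reason there is no Lagrange multiplier to construct and no regularity to prove for it, even when $g$ is only of class $W^{k,2}$.

The ingredients have precedents. Splitting off the conformal directions is the idea of N.~Koiso's decomposition \cite{Ko}. On closed manifolds it shows that a nondegenerate critical point of the total scalar curvature among unit volume metrics of constant scalar curvature is Einstein \cite[Chapter 4]{Be}, and this is the model for our argument. Decompositions on manifolds with boundary, with the conformal class of the boundary held fixed, are due to S.~Hamanaka \cite{Ha} and R.~Jouttij\"arvi \cite{Jo}. Our Lemma \ref{identity} is a form of the first variation of the total scalar curvature plus total mean curvature, studied by H.~Ara\'ujo \cite{Ar}. Finally, the observation that the trace of the equation forces $V$ to be constant appears in \cite[Example 1.3]{CEM} and in \cite[Proposition 2.4]{CS}, although \cite{CS} does not use it to prove Theorem \ref{main}. Our contribution is to combine these ideas so that the constructions of \cite[Section 4]{CS} become unnecessary. We prove below what we need of each.

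\subsection*{Organization}
Section \ref{computations} computes the derivative of $J$ in the directions that preserve the curvatures to first order. Section \ref{manifold} describes the constraint set near a nondegenerate metric. Section \ref{proofs} contains the proofs of Theorems \ref{main} and \ref{general}.

\section{Notation and first variations}\label{computations}

Let $S^{k,2}_2$ be the Hilbert space of symmetric $(0,2)$-tensors of class $W^{k,2}$. Since $k>\frac n2+2$, its elements are $C^2$ up to the boundary, $\mathcal M^{k,2}$ is open in it, and $W^{k-2,2}(M)$ and $W^{k-1,2}(M)$ are Banach algebras. The coordinate expressions of the curvatures and the trace theorem therefore show that
\[
\Phi:\mathcal M^{k,2}\to Y:=W^{k-2,2}(M)\oplus W^{k-\frac32,2}(\Sigma),\qquad \Phi(g)=(R_g,2H_g),
\]
is smooth. Its derivative is given by the classical formulas (see \cite[Theorem 1.174]{Be} and \cite{Ar})
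\begin{equation}\label{linear}
D\Phi_g(h)=\big(\Div_g\omega-\langle\Ric_g,h\rangle,\ \ -\omega(\nu)-\Div_\gamma X-\langle\Pi_g,h\rangle\big).
\end{equation}
Here $\omega=\Div_gh-d(\tr_gh)$, and $X$ is the vector field on $\Sigma$ dual to $h(\nu,\cdot)|_{T\Sigma}$. On $\Sigma$, inner products are taken with respect to $\gamma$ and involve only the restriction of $h$ to $T\Sigma$.

\begin{lemma}\label{identity}
Let $g\in\mathcal M^{k,2}$ and $\kappa,\tau\in\mathbb R$. For $h\in S_2^{k,2}$ define
\[
\mathcal E(h)=\int_M\langle\kappa g-\Ric_g,h\rangle\,dv+\int_\Sigma\langle\tau\gamma-\Pi_g,h\rangle\,da .
\]
If $D\Phi_g(h)=0$, then $2\,DJ_g(h)=\mathcal E(h)$.
\end{lemma}

\begin{proof}
Integrate the first component of \eqref{linear} over $M$ and the second over $\Sigma$, and add. By the divergence theorem the two terms containing $\omega$ cancel, and $\Div_\gamma X$ has integral zero. Hence
\[
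0=-\int_M\langle\Ric_g,h\rangle\,dv-\int_\Sigma\langle\Pi_g,h\rangle\,da .
\]
The lemma follows by adding this to the first variation of volume and area,
\[
2\,DJ_g(h)=\int_M\langle\kappa g,h\rangle\,dv+\int_\Sigma\langle\tau\gamma,h\rangle\,da.\qedhere
\]
\end{proof}

\section{The manifold of metrics with prescribed curvatures}\label{manifold}

We use two standard results.
\begin{enumerate}[(I)]
\item \emph{Fredholm alternative for the Robin problem.} For $g\in\mathcal M^{k,2}$ and constants $\alpha,\beta$, the operator
\[
W^{k,2}(M)\to Y,\qquad u\mapsto\Big(-\Delta_gu+\alpha u,\ \frac{\partial u}{\partial\nu}+\beta u|_\Sigma\Big),
\]
is Fredholm of index zero. This is classical for smooth $g$. For Sobolev metrics it is \cite[Lemma B.6]{HT} with $s=k$, $p=2$ and no Dirichlet boundary.
\item \emph{Implicit function theorem.} If a smooth map from an open subset of a Hilbert space to a Hilbert space has surjective derivative at a point, then its level set is a smooth submanifold near that point, and the tangent space there is the kernel of the derivative \cite[Chapter II, \S2]{La}.
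\end{enumerate}

\begin{proposition}\label{split}
Let $g\in\mathcal M_{a,b}$ be nondegenerate. Then $\mathcal M_{a,b}$ is a smooth submanifold of $\mathcal M^{k,2}$ near $g$, its tangent space at $g$ is $\ker D\Phi_g$, and
\begin{equation}\label{sum}
S^{k,2}_2=\ker D\Phi_g\oplus\{ug;\ u\in W^{k,2}(M)\}.
\end{equation}
\end{proposition}

\begin{proof}
For $h=ug$ we have $\omega=-(n-1)\,du$ and $X=0$, so \eqref{linear} gives
\[
D\Phi_g(ug)=L_gu .
\]
The operator $L_g:W^{k,2}(M)\to Y$ is injective by hypothesis, hence bijective by (I). Thus $D\Phi_g$ is surjective and (II) applies. Moreover, for each $h\in S_2^{k,2}$ there is exactly one $u$ with $L_gu=D\Phi_g(h)$, that is, with $h-ug\in\ker D\Phi_g$. This is \eqref{sum}.
\end{proof}

In particular, the velocities at $g$ of the $C^1$ curves in $\mathcal M_{a,b}$ are exactly the elements of $\ker D\Phi_g$. It is therefore immaterial whether critical points are defined by curves or by the linearized constraint.

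\section{Critical points and proof of Theorems \ref{main} and \ref{general}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{general}]
We first show that (i) and (ii) are equivalent. By Proposition \ref{split} and Lemma \ref{identity}, (i) holds if and only if $\mathcal E$ vanishes on $\ker D\Phi_g$. So (ii) implies (i).

Conversely, assume (i). Since $R_g=n\kappa$ and $H_g=(n-1)\tau$, the tensors $\kappa g-\Ric_g$ and $\tau\gamma-\Pi_g$ are trace-free, and so $\mathcal E(ug)=0$ for every $u$. By \eqref{sum}, $\mathcal E$ vanishes on all of $S_2^{k,2}$. Testing with smooth tensors supported in the interior gives $\Ric_g=\kappa g$. Only the boundary integral then remains in $\mathcal E$. As every smooth symmetric tensor on $\Sigma$ extends to $M$, we get $\Pi_g=\tau\gamma$.

Next, (ii) says exactly that $V\equiv-1$ solves \eqref{static}, so it implies (iii). If $V$ is any solution of \eqref{static}, the traces of the two equations give
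\[
L_gV=\big(n\kappa,(n-1)\tau\big)=(R_g,H_g)=L_g(-1).
\]
By nondegeneracy $V\equiv-1$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In either item, a nonzero element of $\ker L_g$ would be an eigenfunction with eigenvalue zero, which the hypothesis excludes. Hence $g$ is nondegenerate. In particular $L_g1\neq0$, that is, $c\neq0$.

For item (a), apply Theorem \ref{general} with $(\kappa,\tau)=\frac{c}{n-1}(0,1)$. For item (b), apply it with $(\kappa,\tau)=\frac cn(1,0)$. Dividing $J$ and $V$ by the nonzero constant $\frac c{n-1}$, respectively $\frac cn$, turns the equivalence of (i) and (iii) into the assertion.
\end{proof}

\begin{remark}
The constants are first eigenfunctions of both eigenvalue problems, with eigenvalues $-c/(n-1)$ and $-c$. So each hypothesis of Theorem \ref{main} is equivalent to $c<0$. By (ii), the critical metrics in item (a) are the Ricci flat ones with umbilical boundary, and $V\equiv-(n-1)/c$. An example is a flat torus with a small round ball removed. In item (b) they are the Einstein metrics with totally geodesic boundary, and $V\equiv-n/c$.
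\end{remark}

\begin{remark}
The equivalences of Theorem \ref{main} hold whenever $c/(n-1)$ is not a positive Steklov eigenvalue of $\partial/\partial\nu$, in item (a), or a positive Neumann eigenvalue of $\Delta_g$, in item (b). For $c\neq0$ such a metric is nondegenerate and the proof is unchanged. For $c=0$ both sides of each equivalence are false. Indeed, rescaling preserves $\mathcal M_{0,0}$ and changes volume and area to first order, while integrating the traces of \eqref{static} gives
\[
n\kappa\Vol(M,g)+(n-1)\tau\Area(\Sigma,g)=0,
\]
which is impossible for $(\kappa,\tau)=(0,1)$ or $(1,0)$.
\end{remark}

\end{document}
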